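# Bianchi cosmological models with constant or bounded deceleration parameter in general $f(R,T)$ gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anisotropic cosmological models are studied in $f(R,T)$ gravity with $f$ arbitrary. We assume a positive gravitational coupling and the null energy condition for the effective fluid. We obtain the general Bianchi type-I solution with constant deceleration parameter $q$ and show that it can be anisotropic over the whole expansion history only if $q>1$. If $q$ varies with $-6\le q\le q_*<1$, the normalized shear obeys an explicit bound that depends on neither $f$ nor the initial data. Both the threshold $q_*=1$ and the decay exponent are optimal. For $q_*<0$ every Bianchi type isotropizes, type IX included. We also classify the accelerating constant-$q$ type-I models of separable theories that meet the usual viability conditions, give an elementary example, and bound the cosmological distances.

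## 1. Introduction

The observed Universe accelerates and is very nearly isotropic. A modified theory of gravity proposed to explain the first fact should also account for the second. One widely used modification is the $f(R,T)$ theory of Harko et al. [1], with action

$$S=\int\sqrt{-g}\left(\frac{f(R,T)}{16\pi}+L_m\right)d^4x .\tag{1}$$

We use the signature $(-+++)$, take a perfect fluid with $L_m=p$, and write $F=f_R$. The field equations are

$$FR_{\alpha\beta}-\tfrac12fg_{\alpha\beta}+(g_{\alpha\beta}\Box-\nabla_\alpha\nabla_\beta)F=\mu\,u_\alpha u_\beta+8\pi p\,g_{\alpha\beta},\qquad \mu=(8\pi+f_T)(\rho+p).\tag{2}$$

Many anisotropic solutions of (2) have been built from Berman's law of constant deceleration [2]. Bishi, Pacif, Sahoo and Singh [3] obtained a locally rotationally symmetric (LRS) Bianchi type-I model for $f=\lambda(R+T)$ and discussed its distances. Shamir [4] gave related models. Singh and Beesham [5] observed that for linear $f$ the kinematics is that of general relativity (GR), and that the energy conditions hold only for part of the evolution.

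For nonlinear $f(R)$, Sharif and Shamir [6] found constant-$q$ solutions by assuming that $F$ is a power of the scale factor. Leach, Carloni and Dunsby [7] derived the shear law used below and analysed $R^n$ gravity. Chakraborty, Bamba and Saa [8] extended the phase-space method. Chakraborty [9] showed how to reconstruct $f(R)$ from a prescribed scale factor and shear.

General isotropization results begin with Wald's theorem for GR with a cosmological constant [10]. It has been extended to exponential potentials [11] and to quadratic gravity [12,13], and re-examined for inflationary matter in GR [14]. Fay [15] found necessary conditions for isotropization in scalar-tensor theories. The no-hair theorems for modified gravity in these works restrict the Lagrangian or the scalar potential.

In this paper $f$ is left free and the hypothesis is placed on the observable $q$. To our knowledge the resulting thresholds and bounds (Theorems 1–3) and the classification (Theorem 4) are new.

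## 2. Metric and Field Equations for General $f(R,T)$

Consider a Bianchi metric $ds^2=-dt^2+h_{ij}(t)e^ie^j$, where the $e^i$ are left-invariant forms and the fluid moves orthogonally to the homogeneous slices. All functions are smooth. Define

$$a=(\det h)^{1/6},\qquad H=\dot a/a>0,\qquad q=-1-\dot H/H^2 .$$

The shear is $\sigma_{ij}$, with $\sigma^2=\frac12\sigma_{ij}\sigma^{ij}$. The slices have scalar curvature ${}^3\!R$ and trace-free Ricci tensor $S_{ij}$.

We call a solution **admissible** if $F>0$ and $\mu\ge0$. The first condition says that the graviton is not a ghost. When $8\pi+f_T>0$, the second is the null energy condition $\rho+p\ge0$.

The components we need are

$$R_{00}=-3\dot H-3H^2-2\sigma^2,\qquad R^i{}_j={}^3\!R^i{}_j+(\dot H+3H^2)\delta^i_j+\dot\sigma^i{}_j+3H\sigma^i{}_j,$$

$$\nabla_0\nabla_0F=\ddot F,\qquad \nabla^i\nabla_jF=-\dot F\,(H\delta^i_j+\sigma^i{}_j).$$

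The $0i$ part of (2) states that $\sigma_{ij}$ is divergence-free on the slices. The trace-free spatial part gives

$$\dot\sigma^i{}_j+(3H+\dot F/F)\,\sigma^i{}_j=-S^i{}_j .\tag{3}$$

Adding one third of the spatial trace to the $00$ component gives

$$\ddot F-H\dot F+F\left(2\dot H+2\sigma^2-\tfrac13{}^3\!R\right)=-\mu .\tag{4}$$

Terms proportional to $g_{\alpha\beta}$ have dropped out. The bounds of Theorems 1–3 therefore also hold for $L_m=-\rho$, and for scalar-tensor theories with a nonnegative kinetic term and any potential. The isotropic form of (4) is a standard tool for constraining such theories [16].

Let a prime on a function of time denote $d/dN$, where $N=\ln a$, and put

$$Z=2+\frac{F'}{F},\qquad \Sigma=\frac{\sigma}{\sqrt3H},\qquad K=-\frac{{}^3\!R}{6H^2},\qquad \Omega=\frac{\mu}{FH^2}.$$

Equations (4) and (3) become

$$Z'=-Z^2+(6+q)Z-6-6\Sigma^2-2K-\Omega,\tag{5}$$

$$(\Sigma^2)'=2(q-Z)\Sigma^2-\frac{\sigma^{ij}S_{ij}}{3H^3}.\tag{6}$$

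For type I we have $K=0$ and $S_{ij}=0$. Then $a^3F\sigma^i{}_j$ is a constant matrix [7], so the metric can be diagonalized:

$$ds^2=-dt^2+\sum_i a_i^2dx_i^2,\qquad a_i=a\exp\Big(b_i\!\int\!\Sigma\,dN\Big),\qquad \sum_ib_i=0,\quad \sum_ib_i^2=6 .\tag{7}$$

Here the $b_i$ are constants, and the LRS case is $b=\pm(1,1,-2)$. Moreover,

$$\sigma=\frac{\sigma_0}{a^3F},\qquad \Sigma'=(q-Z)\Sigma,\qquad R=6H^2(1-q+\Sigma^2).\tag{8}$$

The model is anisotropic when $\sigma_0>0$.

For a separable theory $f=f_1(R)+f_2(T)$, Eq. (2) is $f_1(R)$ gravity coupled to an effective fluid (compare [17]) with

$$p_e=8\pi p+\tfrac12f_2,\qquad \rho_e=\mu-p_e .$$

The Bianchi identity gives $\rho_e'=-3\mu$. For $\mu>0$ the effective sound speed is therefore

$$c_s^2=\frac{p_e'}{\rho_e'}=-1-\frac{\mu'}{3\mu}.\tag{9}$$

## 3. Solution of the Field Equations

### 3.1 Constant deceleration parameter

The law $H=m/(k_1t+k_2)$ of [3] is equivalent to $H=H_1a^{-(1+q)}$ with constant $q=k_1/m-1$.

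**Proposition 1.** *Every anisotropic type-I solution with $F>0$ and constant $q$ has the form (7) with $\Sigma=1/y$, where $y(N)>0$ and*

$$F\propto y\,a^{q-2},\qquad \Omega\,y=-\Big[y''-(6-q)y'+6(1-q)y+\frac6y\Big].\tag{10}$$

*Conversely, take any smooth $y>0$ on an interval where $R=6H^2(1-q+y^{-2})$ has nonzero derivative. For each $\lambda\ne-4\pi,-8\pi$, it gives a perfect-fluid solution of a theory $f=f_1(R)+\lambda T$.*

*Proof.* By (8), $Z=q+y'/y$. Integrating this gives $F$, and substituting it into (5) gives $\Omega$.

For the converse, define $F$ and $\mu=\Omega FH^2$ by (10). Define $f_1$, on the range of $R$, by $df_1/dR=F$. Since (3) and (4) hold, the left side of (2) formed with $f_1$ equals $\mu u_\alpha u_\beta+p_eg_{\alpha\beta}$, where

$$\rho_e=\mu-p_e=\tfrac12f_1+3FH^2(Z+q-2-2\Sigma^2).\tag{11}$$

The full field equations then reduce to

$$\rho+p=\frac{\rho_e+p_e}{8\pi+\lambda},\qquad \rho-p=\frac{\rho_e-p_e}{8\pi+2\lambda},\tag{12}$$

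which determine $\rho$ and $p$. ∎

The model of [3] is the case $F=\text{const}$, for which $y\propto a^{2-q}$ and $\Omega=2(1+q)-6\Sigma^2$. For $-1<q<2$, $\Omega$ is positive at late times and negative near the singularity. (The late-time phantom behaviour reported in [3] comes from a factor 2 lost between its Eqs. (16) and (25).) For $q\le1$, no choice of $f$ can remove the early violation.

**Theorem 1.** *Let an admissible anisotropic type-I solution have constant $q$ for all $0<a<\infty$. Then $q>1$ and $\Sigma^2\le q-1$ at all times.*

*Proof.* Fix $N_0$, put $y_0=y(N_0)$, and let $\epsilon>0$. The function $y+\epsilon(N-N_0)^2$ attains its minimum on $\mathbb R$. At that point

$$y\le y_0,\qquad |y'|\le2\sqrt{\epsilon y_0},\qquad y''\ge-2\epsilon .$$

Since $\Omega\ge0$, Eq. (10) gives there

$$\frac6y+6(1-q)y\le2\epsilon+2|6-q|\sqrt{\epsilon y_0}.$$

If $q\le1$, the left side is at least $6/y_0$, which is impossible for small $\epsilon$. If $q>1$, the left side is a decreasing function of $y$, so it is at least $6/y_0-6(q-1)y_0$. Letting $\epsilon\to0$ gives $y_0^{-2}\le q-1$. ∎

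### 3.2 Decay of the anisotropy

We now allow $q$ to vary, assuming only

$$-6\le q(N)\le q_*\qquad\text{for all }0<N<\infty .\tag{13}$$

The normalization of $a$ is arbitrary, so $N$ counts e-folds from any time after which these inequalities hold.

**Lemma.** *Assume (13). Suppose that $Z'\le-Z^2+(6+q)Z-\kappa$ on a half-line $(N_1,\infty)$, with $N_1\ge0$ and a constant $\kappa>0$. Then $P(Z)=Z^2-(6+q_*)Z+\kappa$ has real roots, and $Z$ is never below the smaller one.*

*Proof.* Where $Z\le0$ we have $Z'\le-Z^2-\kappa$. This would drive $Z$ to $-\infty$ within $\pi/(2\sqrt\kappa)$ e-folds. Hence $Z>0$, and so $Z'\le-P(Z)$.

Suppose that $P$ has no real root, or that $Z$ lies below the smaller root at some time. From then on $Z'$ is bounded above by a negative constant. This contradicts $Z>0$. ∎

For $2\sqrt6-6\le q_*\le1$ define

$$D=\sqrt{(6+q_*)^2-24},\qquad \zeta=\frac{6+q_*-D}{2},\qquad \gamma=\zeta-q_*,\qquad s=6-q_* .\tag{14}$$

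These satisfy

$$\zeta\ge1,\qquad \gamma=6-6/\zeta,\qquad s=2\gamma+D,\qquad \gamma(s-\gamma)=6(1-q_*).$$

In particular $\gamma>0$ exactly when $q_*<1$.

**Theorem 2.** *Let an admissible type-I solution of any $f(R,T)$ theory satisfy (13). Then $q_*\ge2\sqrt6-6$. If $q_*<1$, then $\Sigma a^\gamma$ is nonincreasing and*

$$\boxed{\;\Sigma\le\sqrt{\frac{\gamma\,(6-q_*)}{12}}\;\frac1{\sinh\gamma N},\qquad \gamma=\frac{6-q_*-\sqrt{q_*^2+12q_*+12}}{2}\;}\tag{15}$$

*If $q_*=1$, then $\limsup_{N\to\infty}N\Sigma^2\le5/12$.*

*Proof.* By (5), the Lemma applies with $\kappa=6$. It gives the first claim and, for $q_*\le1$, the bound $Z\ge\zeta$. We may assume $\Sigma>0$. Put

$$W=Z-q_*\ge\gamma,\qquad \delta=q_*-q\in[0,6+q_*].$$

Equations (5) and (8) give

$$W'\le-W^2+sW-\gamma(s-\gamma)-\delta(W+q_*)-6\Sigma^2,\qquad \Sigma'=-(W+\delta)\Sigma .\tag{16}$$

Hence $\Sigma a^\gamma$ is nonincreasing.

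*Case $q_*<1$.* Set $r=(\gamma^2+12\gamma\Sigma^2/s)^{1/2}$ and $G=W-r$. Then

$$6\Sigma^2=\frac{s(r^2-\gamma^2)}{2\gamma},\qquad r'=-(W+\delta)\Big(r-\frac{\gamma^2}r\Big).$$

Substitution in (16) gives

$$G'\le\Big(s-W-\delta-\frac{\gamma^2}r\Big)G-E,\qquad E=\frac{s(r-\gamma)^2}{2\gamma}+\delta\Big(q_*+\frac{\gamma^2}r\Big).$$

We claim that $E\ge0$. Since $\gamma^2/r\ge2\gamma-r$,

$$E\ge\frac{s(r-\gamma)^2}{2\gamma}-\delta(r-\gamma)+\delta\zeta\ge\delta\Big(\zeta-\frac{\delta\gamma}{2s}\Big).$$

If $q_*\le0$, then $\delta\le s$ and $\gamma/\zeta=6(\zeta-1)/\zeta^2\le3/2$. If $0<q_*<1$, then $\delta\le7s/5$ and $\gamma<\zeta$. In both cases the last bracket is positive, which proves the claim.

It follows that

$$\Big(\frac G\Sigma\Big)'\le\Big(s-\frac{\gamma^2}r\Big)\frac G\Sigma,\qquad\text{where}\quad s-\frac{\gamma^2}r\ge s-\gamma>0 .$$

If $G$ were ever negative, $G/\Sigma$ would tend to $-\infty$. But $W\ge\gamma$ implies $G\ge\gamma-r\ge-\Sigma\sqrt{12\gamma/s}$. Therefore $W\ge r$ everywhere.

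With $y=1/\Sigma$ and $c^2=12/(\gamma s)$, this gives $y'\ge\gamma\sqrt{y^2+c^2}$. Integrating from $N=0$ yields $y\ge c\sinh\gamma N$, which is (15).

*Case $q_*=1$.* Now $\gamma=0$ and $W\ge0$, and (16) gives $W'\le5W-\delta-6\Sigma^2$. If $\Sigma$ had a positive limit, $W$ would be integrable at infinity, and this inequality would force $W\to-\infty$. So $\Sigma\to0$.

Fix $0<\nu<6/5$ and put $G=W-\nu\Sigma^2$. At large $N$, wherever $G<0$,

$$G'\le5G-(6-5\nu-2\nu^2\Sigma^2)\Sigma^2-\delta(1-2\nu\Sigma^2)\le5G .$$

A negative value of $G$ would thus grow without bound, although $G\ge-\nu\Sigma^2$. Hence $W\ge\nu\Sigma^2$ at large $N$, and so $(\Sigma^{-2})'\ge2\nu$. Letting $\nu\to6/5$ completes the proof. ∎

The bound (15) has the $1/\sinh$ form of Wald's estimate [10], with the deceleration parameter in place of a cosmological constant. The values $q=1$ and $q=2\sqrt6-6$ also occur as special values for the power-law solutions of $R^n$ gravity [7,18]. Theorem 2 shows that they are thresholds for all theories.

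The decay rate also applies to a finite phase. Suppose that $-6\le q\le q_*<1$ only on $[0,N_1]$, with $D>0$. The proof of the Lemma gives $Z>0$ up to $N_2=N_1-\pi/(2\sqrt6)$. On that interval $u=\zeta-Z$ satisfies $u<\zeta$, and $u'\ge Du$ wherever $u>0$. Hence $u\le\zeta e^{-D(N_2-N)}$. Since $(\ln\Sigma)'\le-\gamma+u$,

$$\Sigma(N)\le e^{\zeta/D}\,\Sigma(0)\,e^{-\gamma N}\qquad(0\le N\le N_2).$$

### 3.3 Other Bianchi types

**Theorem 3.** *Let an admissible solution of any Bianchi type satisfy (13) with $q_*<0$. Then $a^{-2}h_{ij}$ converges to a positive-definite limit, and $\Sigma+|K|=O(a^{2q_*})$ as $a\to\infty$.*

*Proof.* Since $(\ln aH)'=-q$, we have $(aH)^{-2}=O(a^{2q_*})$. We use the standard fact [10] that ${}^3\!R\le0$ for types I–VIII, while $a^2\,{}^3\!R$ is bounded above for type IX.

Thus $-2K\le1/5$ at large $N$, and the Lemma applies with $\kappa=29/5$. It gives

$$q_*\ge\sqrt{116/5}-6>-\tfrac65,\qquad Z\ge3-\sqrt{16/5}>\tfrac65\quad\text{at large }N .$$

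The shear is divergence-free and $H$ is constant on each slice. The variation formula for scalar curvature therefore reduces to

$$\frac{d\,{}^3\!R}{dt}=-2H\,{}^3\!R-2\sigma^{ij}S_{ij}.$$

Combining it with (3) removes $S_{ij}$:

$$\big[a^2(\sigma^2-\tfrac12{}^3\!R)\big]'=-2Za^2\sigma^2\le0\quad\text{at large }N .$$

As $a^2\,{}^3\!R$ is bounded above, $a^2\sigma^2$ is bounded. So $\Sigma=O(a^{q_*})$, which is integrable in $N$. Because $(a^{-2}h_{ij})'=2a^{-2}\sigma_{ij}/H$, the rescaled metric converges to a positive-definite limit.

The curvature of the rescaled metric is then bounded. Hence $K=O(a^{2q_*})$, and (6) gives, at large $N$,

$$(\Sigma^2)'\le2\big(q_*-\tfrac65\big)\Sigma^2+C\,\Sigma\,e^{2q_*N}.$$

Since $q_*-\frac65<2q_*$, Young's and Gronwall's inequalities give $\Sigma=O(a^{2q_*})$. ∎

The condition $q_*<0$ is sharp already in GR. The Milne model has $q=0$ and $K=1$. The Collins–Stewart type-II models have constant $q\in(0,2)$ and $\Sigma=q/4$ [19].

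### 3.4 Viable accelerating models

Call a solution of a separable theory **viable** if

$$F>0,\qquad \mu>0,\qquad d^2f_1/dR^2\ge0,\qquad 0\le c_s^2\le1 .$$

The third condition excludes the Dolgov–Kawasaki instability [20]. The fourth excludes gradient instability and superluminal sound in the effective fluid.

**Theorem 4.** *Let $q\in(-1,0)$ be constant, and use (14) with $q_*=q$.*

*(a) Every viable anisotropic type-I solution on $0<N<\infty$ satisfies*

$$F\sim v_\infty a^{\zeta-2},\qquad \Sigma\sim C_1a^{-\gamma},\qquad \frac{df_1}{dR}\sim C_2R^{\,n-1}\ \ (R\to0^+),\qquad n=\frac{6-\zeta}{6-2\zeta}\in(1,2),$$

*with positive constants $v_\infty$, $C_1$ and $C_2$.*

*(b) Prescribe positive $H_1$, $\sigma_0$ and $v_\infty$, and any smooth $\mu(N)>0$ for which (9) lies in $[0,1]$. At large $N$, Eq. (4) has exactly one solution with $F\sim v_\infty a^{\zeta-2}$. It gives a viable model of a theory $f_1(R)+\lambda T$.*

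*Proof.* The polynomial $Z^2-(6+q)Z+6$ is positive at $Z=1$ and negative at $Z=2$. Hence $1<\zeta<2<\zeta+D$. With $F=e^{(\zeta-2)N}v$, Eq. (4) becomes

$$v''-Dv'=-J,\qquad J=H_1^{-2}\Big[\mu\,e^{(4+2q-\zeta)N}+\frac{2\sigma_0^2e^{-2\gamma N}}{v}\Big].$$

By (9), $c_s^2\ge0$ implies $\mu=O(e^{-3N})$. Put $\eta=\zeta-1-2q$, so that $0<\eta<2\gamma$. Then $J=O(e^{-\eta N})$ whenever $v$ is bounded away from zero.

(a) The bound $Z\ge\zeta$ gives $v'\ge0$. Therefore

$$v'=Ce^{DN}+\int_N^\infty e^{D(N-\tilde N)}J\,d\tilde N,\qquad C\ge0 .$$

If $C>0$, then $Z\to\zeta+D>2$, so $F$ eventually increases. But $R$ is strictly decreasing, by (8) and Theorem 2. This contradicts $d^2f_1/dR^2\ge0$. Hence $C=0$, $v$ has a finite positive limit, and

$$v=v_\infty-\frac1D\int_N^\infty\big(1-e^{D(N-\tilde N)}\big)J\,d\tilde N .\tag{17}$$

By (8), $\Sigma\propto a^{-\gamma}/v$ and $R\sim6(1-q)H_1^2a^{-2(1+q)}$. The value of $n$ follows from $1+q=(2-\zeta)(3-\zeta)/\zeta$.

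(b) Consider continuous functions on $[N_0,\infty)$ with values in $[v_\infty/2,v_\infty]$. For large $N_0$, the right side of (17) maps this set to itself, with Lipschitz constant $O(e^{-2\gamma N_0})$ in the supremum norm. It therefore has a unique fixed point. Any solution with limit $v_\infty$ satisfies (17) and lies in this set at large $N$, which gives uniqueness.

For the fixed point $v'\to0$, so $Z\to\zeta\in(1,2)$. Thus $F$, $\Sigma$ and $R$ eventually have negative derivatives. Proposition 1 then supplies the theory, with $d^2f_1/dR^2>0$. ∎

Part (a) excludes every separable theory with $F\to F_0>0$ as $R\to0$, and in particular every theory linear in $R$. It also shows that the anisotropy of a viable model decays as $a^{-\gamma}$, more slowly than the $a^{-(2-q)}$ of [3].

Part (b) covers ordinary matter. Take $\mu\propto a^{-3(1+w_e)}$ with $0\le w_e\le1$. The additive constant in $f_1$ can then be chosen so that $p_e=w_e\rho_e$. By (12), the physical fluid is dust when $w_e=-\lambda/(16\pi+3\lambda)$, which is possible for every $-4\pi<\lambda\le0$.

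## 4. Exemplification

The examples in this section show that Theorems 1 and 2 are sharp. Each is realized in a theory $f_1(R)+\lambda T$ by Proposition 1.

**The case $q>1$.** A constant $y$ gives $\Omega=6(q-1-\Sigma^2)$ and $R=-\Omega H^2$. Every constant $\Sigma^2\in(0,q-1)$ is therefore admissible for all $0<a<\infty$. These are Kasner-like solutions of power-law gravity, of the kind found in [21]. They show that Theorem 1 is optimal and that isotropization fails for every $q_*>1$.

**The case $q=1$.** The choice $y^2=12N/5$ gives $\Omega=1/(4N^2)$, with $R$ strictly decreasing. It attains the constant $5/12$.

**The case $2\sqrt6-6\le q<1$.** Let $0<\epsilon<1$ and $x=a^{-2\gamma}<1$. Equation (10) gives the elementary family

$$\Sigma=\sqrt{\frac{\epsilon\gamma s}{12}}\,\frac1{\sinh\gamma N},\qquad a_i=a\Big(\tanh\frac{\gamma N}2\Big)^{b_i\sqrt{\epsilon s/(12\gamma)}},\tag{18}$$

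$$F=F_0\,a^{\zeta-2}(1-x),\qquad \mu=2\gamma sF_0H_1^2\,a^{-4-\zeta}\,\frac{1-\epsilon-x}{1-x}.\tag{19}$$

It is admissible for $x\le1-\epsilon$. The derivative of $R$ is nonzero at large $N$, and for all $N>0$ if $q\ge-1$. Hence the exponent in (15) is optimal for every $q_*$.

Now take $q\ge-1$ and $\epsilon=\frac12$, and count e-folds from $x=\frac12$. The ratio of $\Sigma$ to the bound (15) then tends to $\frac12$. So for $q_*\ge-1$ the constant in (15) is within a factor 2 of the best possible.

By (9), the sound speed of this family is

$$c_s^2=\frac{1+\zeta}3-\frac{2\gamma\epsilon x}{3(1-x)(1-\epsilon-x)}.$$

For $-1<q<1$ we have $1<\zeta<2$, so the model is viable at large $a$. The parameters $k_1=1.59$ and $m=3.59$ of [3] give $q\approx-0.557$, $\gamma\approx2.09$ and $n\approx1.52$.

**An explicit LRS model.** For $q=-\frac12$ we have $\zeta=\frac32$, $\gamma=2$ and $n=\frac32$. Take $a=t^2$, $\epsilon=12/13$ and $F_0=1$. Then

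$$ds^2=-dt^2+t^4\,\frac{t^4-1}{t^4+1}\,(dx_1^2+dx_2^2)+t^4\Big(\frac{t^4+1}{t^4-1}\Big)^2dx_3^2,\tag{20}$$

$$F=\frac1t-\frac1{t^9},\qquad R=\frac{36}{t^2}+\frac{96\,t^6}{(t^8-1)^2},\qquad \Sigma=\frac{2t^4}{t^8-1},$$

$$\mu=\frac{8(t^8-13)}{t^{11}(t^8-1)},\qquad c_s^2=\frac56-\frac{16\,t^8}{(t^8-1)(t^8-13)}.$$

The Lagrangian is given parametrically by $f_1=-\int_t^\infty F\dot R\,dt$, and $f_1\sim R^{3/2}/9$ at small curvature.

All four viability conditions hold for $t^8\ge33$. At the start of this range the anisotropy is still large, with $\Sigma\approx0.36$. Both $\rho_e$ and $p_e$ vanish as $t\to\infty$, so $0<c_s^2<1$ gives $0<p_e<\rho_e$. By (12), the physical fluid then satisfies $\rho>|p|$ for every $\lambda>-4\pi$.

## 5. Distances in Cosmology

We return to type I and assume that photons follow null geodesics and are conserved.

### 5.1 Look-back time and redshift

Rescale the coordinates so that $a_i=1$ at the present time $t_0$, and put $B(t)=\int_t^{t_0}\Sigma H\,dt$. Then $a_i=ae^{-b_iB}$. A source seen in the unit direction $\mathbf n$ has redshift

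$$1+z=\omega(\mathbf n,t)=\Big(\sum_in_i^2/a_i^2\Big)^{1/2}.$$

The constraints in (7) imply $|b_i|\le2$ and $b_{\max}-b_{\min}\ge3$. So $1+z$ lies within a factor $e^{\pm2B}$ of the mean redshift factor $1+\bar z=1/a$.

Let $\chi=\int_t^{t_0}dt/a$. For constant $q$, with the usual limits at $q=-1$ and $q=0$,

$$H_0(t_0-t)=\frac{1-(1+\bar z)^{-(1+q)}}{1+q},\qquad H_0\chi=\frac{1-(1+\bar z)^{-q}}{q}.$$

These replace the formulas of [3], whose Eq. (47) has $m/k_1$ in place of $k_1/m$.

Now assume the hypotheses of Theorem 2 with $q_*<1$, and let the light be emitted $N$ e-folds after the start of (13). Integrating (15), and using the monotonicity of $\Sigma a^\gamma$, gives

$$\Sigma(t_0)\,\frac{(1+\bar z)^\gamma-1}{\gamma}\le B\le\sqrt{\frac s{12\gamma}}\,\ln\coth\frac{\gamma N}2 .\tag{21}$$

Radiation that was isotropic at emission is observed with

$$\Delta_T=\ln(T_{\max}/T_{\min})=(b_{\max}-b_{\min})B\ge3B .$$

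Therefore, for every $f$,

$$\Sigma(t_0)\le\frac{\gamma\,\Delta_T}{3\left[(1+\bar z)^\gamma-1\right]}.$$

For example, if (13) holds with $q_*=2/3$ from last scattering ($\bar z=1090$) onwards, then $\Sigma(t_0)<0.009\,\Delta_T$.

### 5.2 Angular-diameter distance

Exact distances in type I are known [22,23]. We rederive them in a form suited to estimates.

Extend $\omega$ to all $\mathbf n\ne0$ by its defining formula and put $\Phi=\int_t^{t_0}\omega\,dt$. The past light ray in the direction $\mathbf n$ reaches the point $\nabla_{\mathbf n}\Phi$. A bundle of solid angle $dO$ therefore covers the coordinate area $\det_\perp(\nabla^2_{\mathbf n}\Phi)\,dO$, where the Hessian is restricted to $\mathbf n^\perp$. The proper area is $a^3\omega$ times the coordinate area, so

$$d_A^2=a^3\,\omega\,\det{}_{\!\perp}\big(\nabla^2_{\mathbf n}\Phi\big).$$

Let $M=\mathrm{diag}(a_i^{-2})$. For $\mathbf v\perp\mathbf n$,

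$$\omega\,\mathbf v^{T}(\nabla_{\mathbf n}^2\omega)\,\mathbf v=\min_{\tau}\,(\mathbf v+\tau\mathbf n)^TM(\mathbf v+\tau\mathbf n).$$

Along the ray, the eigenvalues of $a^2M$ lie between $e^{-4B}$ and $e^{4B}$, where $B$ is evaluated at emission. Hence the eigenvalues of $\nabla_{\mathbf n}^2\Phi$ on $\mathbf n^\perp$ lie between $\chi e^{-6B}$ and $\chi e^{6B}$. In every direction, then,

$$e^{-7B}\le\frac{d_A}{a\chi}\le e^{7B}.$$

### 5.3 Luminosity distance and distance modulus

The reciprocity relation $d_L=(1+z)^2d_A$ gives

$$e^{-9B}\le\frac{d_L}{(1+z)\chi}\le e^{9B}.$$

The distance modulus thus differs from the value computed with $(1+z)\chi$ by at most $45B/\ln10$ magnitudes. By (21), this error is bounded independently of $f$ and of the initial shear.

## 6. Conclusion

We have replaced a particular solution of linear $f(R,T)$ gravity by the general constant-$q$ Bianchi type-I solution for arbitrary $f$. For admissible solutions the dividing value is $q=1$. Above it, anisotropy can persist through the whole expansion. At or below it, an anisotropic constant-$q$ phase cannot extend back to $a=0$, and the anisotropy decays towards the future.

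The decay bound (15) also holds for variable $q$, and its exponent is optimal. Accelerated expansion with $-6\le q\le q_*<0$ isotropizes every Bianchi type. In separable theories, every viable type-I model with constant $-1<q<0$ decays at exactly the rate in (15), and its $f_1$ behaves as $R^n$ at low curvature. The metric (20) is an elementary example whose matter obeys the dominant energy condition.

These results assume a non-tilted perfect fluid, and the bounds on $q$ are hypotheses on the expansion history. The viability conditions are the standard necessary ones, and we have not carried out a full analysis of inhomogeneous perturbations.
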